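# Linear Fractional Recurrences: An Elementary Proof of Period $4k$

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** Fix an integer $k\ge2$ and vectors $\alpha=(\alpha_0,\dots,\alpha_k)$, $\beta=(\beta_0,\dots,\beta_k)$ in $\mathbf C^{k+1}$. They determine the recurrence
$$x_{n+k}=\frac{\alpha_0+\alpha_1x_n+\cdots+\alpha_kx_{n+k-1}}{\beta_0+\beta_1x_n+\cdots+\beta_kx_{n+k-1}}.\tag{0.1}$$
Its *period*, if it has one, is the least $p\ge1$ such that $x_{n+p}=x_n$ for all $n$ and for all initial values which never lead to a zero denominator. The problem of finding the periodic recurrences is posed in [GL] and [CL].

Bedford and Kim found all the nontrivial periods in low order. They are 5, 6, 8, 12, 18 and 30 when $k=2$ [BK1], and 8 and 12 when $k=3$ [BK2]. The 3-step examples of period 8 go back to Lyness [L] and to Csörnyei and Laczkovich [CsLa]. Our purpose is to give a short proof of the main theorem of [BK3], which supplies periodic recurrences of every order.

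**Theorem 0.1** (Bedford–Kim)**.** *Let $\omega^k=-1$, and set*
$$\alpha=\Big(\frac{\omega^{k-2}}{1-\omega},\,0,\,\omega^{k-2},\dots,\omega,\,1\Big),\qquad \beta=(\omega^{k-1},1,0,\dots,0).\tag{0.2}$$
*Then (0.1) has period exactly $4k$. The $k$ choices of $\omega$ give $k$ different recurrences.*

The parameters (0.2) are those of [BK3, (5.3)]. The proof given there, which is the only one we know of for general $k$, lifts the associated birational map $f$ to a space obtained from $\mathbf P^k$ by $3k-1$ blowups. The action on the Picard group shows that $f^{4k}$ is linear, and a further argument identifies it with the identity.

Our proof uses only arithmetic with rational functions. We combine two consecutive instances of the recurrence, and the result factors. From this we find that the differences $d_n=x_{n+k}-x_{n-k}$ satisfy
$$d_{n+1}d_{n+k+1}=\omega\,d_nd_{n+k}.$$
Since $\omega^k=-1$, this gives $d_{n+2k}=-d_n$, which says that $x_{n+3k}=x_{n-k}$. The first step is a weighted version of a familiar device, the passage to the "derivative form" of the Lyness equation (see [GRT], [GRW]). The identity for $d_nd_{n+k}$ appears to be new.

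The second theorem of [BK3] says that the iterates of the Lyness map
$$h(x_1,\dots,x_k)=\Big(x_2,\dots,x_k,\frac{a+x_2+\cdots+x_k}{x_1}\Big)\tag{0.3}$$
have quadratic degree growth on $\mathbf P^k$. This too can be proved without blowup spaces, and the argument yields the leading coefficient.

**Theorem 0.2.** *Let $k\ge3$ and $a\in\mathbf C$, with $(k,a)\ne(3,1)$. Then*
$$\deg(h^n)=\frac{k^2-1}{2k(3k-1)}\,n^2+O(n).$$

Here we use Halburd's idea [H] of obtaining degrees by counting zeros and poles in singularity patterns; see [M] for a rigorous version for lattice equations. The two patterns we need are known. They correspond to the two orbits of hypersurfaces in [BK3, §6], and they also appear in [GRW]. We prove them from scratch.

We fix notation in §1 and prove Theorem 0.1 in §2. Theorem 0.2 is proved in §3, and nothing from that section is used for Theorem 0.1.

**§1. Birational maps.** The recurrences in both theorems have the form
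$$x_{n+k}(x_n+\beta_0)=A(x_{n+1},\dots,x_{n+k-1}),$$
with $A$ affine and nonconstant. This equation can be solved for $x_n$ as well as for $x_{n+k}$, so the map $f(x_1,\dots,x_k)=(x_2,\dots,x_{k+1})$ is birational. We treat $x_1,\dots,x_k$ as indeterminates, and we regard $x_n=x_1\circ f^{n-1}$, $n\in\mathbf Z$, as an element of the field $K=\mathbf C(x_1,\dots,x_k)$.

Composition with $f$ is an automorphism of $K$ which takes each $x_n$ to $x_{n+1}$. Thus any $k$ consecutive terms are independent generators of $K$, and in particular no term is constant. Numerical solutions arise by evaluating the $x_n$ at a starting point, and the admissible starting points are dense. The period is therefore the least period of the sequence $(x_n)$ in $K$.

**§2. Periodic mappings.** Let $\alpha$ and $\beta$ be as in (0.2), and put $y_n=\omega x_n$. We clear the denominator in (0.1) and multiply by $\omega^2$. Since $\omega^k=-1$, the recurrence becomes
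$$y_{n+k}(y_n-1)=R_n,\qquad R_n:=\frac1{\omega-1}+\omega^{k-1}y_{n+1}+\cdots+\omega\,y_{n+k-1}.\tag{2.1}$$

**Lemma 2.1.** *If $1\le p\le 2k$, then $y_{n+p}\ne y_n$ in $K$.*

*Proof.* We may take $n=0$. In computing $y_1,\dots,y_{2k}$ from $y_1,\dots,y_k$ we divide only by $y_1-1,\dots,y_k-1$. So none of these functions has a pole along $\{y_k=0\}$, whereas $y_0=1+R_0/y_k$ does. $\square$

*Proof of Theorem 0.1.* The sum $R_{n+1}-\omega R_n$ telescopes to $\omega y_{n+k}+y_{n+1}-1$. By (2.1), then,
$$y_{n+k+1}(y_{n+1}-1)-\omega\,y_{n+k}(y_n-1)=\omega\,y_{n+k}+y_{n+1}-1,$$
which is the same as
$$(y_{n+1}-1)(y_{n+k+1}-1)=\omega\,y_n\,y_{n+k}.\tag{2.2}$$
Set $d_n=x_{n+k}-x_{n-k}=(y_{n+k}-y_{n-k})/\omega$. This is nonzero by Lemma 2.1. Subtracting from (2.2) the same equation with $n-k$ in place of $n$, we get
$$(y_{n+1}-1)\,d_{n+1}=\omega\,y_n\,d_n.\tag{2.3}$$
We apply (2.3) at $n$ and at $n+k$, and then use (2.2):
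$$\frac{d_{n+1}\,d_{n+k+1}}{d_n\,d_{n+k}}=\frac{\omega^2\,y_n\,y_{n+k}}{(y_{n+1}-1)(y_{n+k+1}-1)}=\omega .$$
After $k$ such steps we have $d_{n+k}d_{n+2k}=\omega^kd_nd_{n+k}=-d_nd_{n+k}$. Cancelling $d_{n+k}$ gives
$$0=d_{n+2k}+d_n=x_{n+3k}-x_{n-k}.$$
Thus the period divides $4k$. By Lemma 2.1 it exceeds $2k$, so it equals $4k$. Finally, the only pole of $x_{k+1}$ in $\mathbf C^k$ is $\{x_1=1/\omega\}$, so distinct roots $\omega$ give distinct recurrences. $\square$

**§3. Non-periodic maps; degree growth.** Now let $k\ge3$ and $(k,a)\ne(3,1)$. The map (0.3) corresponds to
$$x_nx_{n+k}=A_n:=a+x_{n+1}+\cdots+x_{n+k-1}.\tag{3.1}$$
The derivative form of this recurrence is
$$x_{n+1}(1+x_{n+k+1})=x_{n+k}(1+x_n),\tag{3.2}$$
which holds because both sides equal $A_n+x_{n+k}$.

We identify an irreducible hypersurface with the valuation $v$ of $K$ given by the order of vanishing along it. We will determine the sequence $v(x_n)$, $n\ge1$, for the hypersurfaces of $\mathbf P^k$. We begin with the $k+1$ coordinate hyperplanes, including the one at infinity.

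**Lemma 3.1.** *If $v$ is a coordinate hyperplane, then $v(x_n)$ runs periodically through the following cycle of length $3k-1$:*
$$1,\ \underbrace{0,\dots,0}_{k-1},\ \underbrace{-1,\dots,-1}_{k},\ \underbrace{0,\dots,0}_{k-1}.\tag{3.3}$$

*Proof.* Call $v$ *monomial* in a system of coordinates if its value on each polynomial is the least of its values on the terms. This holds for $x_1,\dots,x_k$. Suppose it holds for $x_n,\dots,x_{n+k-1}$, and let $c_j$ be polynomials in $x_{n+1},\dots,x_{n+k-1}$. The summands of
$$\sum c_jx_{n+k}^j=\sum c_jA_n^jx_n^{-j}$$
contain different powers of $x_n$, so the value of the sum is $\min_j v(c_jx_{n+k}^j)$. Hence $v$ is monomial in $x_{n+1},\dots,x_{n+k}$ as well. For all $n\ge1$ we therefore have the tropical form of (3.1) (compare [FH]):
$$v(x_n)+v(x_{n+k})=\min\{v(a),v(x_{n+1}),\dots,v(x_{n+k-1})\},$$
where $v(a)=0$ if $a\neq0$, and $v(0)=+\infty$.

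The periodic sequence (3.3) solves this recurrence. Indeed, both sides are $-1$ when one of the $k-1\ge2$ middle entries is $-1$, and both are $0$ otherwise. The initial vector $(v(x_1),\dots,v(x_k))$ is either a standard basis vector or $(-1,\dots,-1)$, and each of these occurs as $k$ consecutive entries of the periodic sequence. $\square$

Let $V_n$ be the set of irreducible hypersurfaces of the torus $(\mathbf C^*)^k$ with coordinates $x_n,\dots,x_{n+k-1}$. Thus $V_1$ consists of the remaining hypersurfaces of $\mathbf P^k$. By (3.1), the $n$th and $(n+1)$st tori become isomorphic when $\{A_n=0\}$ is removed from each. It follows that $\{A_n=0\}$ is the only $v\in V_n$ with $v(x_{n+k})\ne0$, and that every other element of $V_n$ belongs to $V_{n+1}$.

**Lemma 3.2.** *The element $\{A_n=0\}$ of $V_n$ belongs to $V_{n+3k+2}$, and its values on $x_{n+k},\dots,x_{n+3k+1}$ are*
$$1,\ \underbrace{0,\dots,0}_{k-1},\ -1,\ -1,\ \underbrace{0,\dots,0}_{k-1},\ 1.\tag{3.4}$$

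*Proof.* We may take $n=-2k$. We construct the valuation from the middle of the pattern, so that only half of it has to be computed. Put $s=x_0+x_1$ and $F=\mathbf C(s,x_2,\dots,x_{k-1})$, so that $K=F(x_0)$. Let $w$ be the order of vanishing at $x_0=\infty$ over $F$. If $w(g)\ge0$, we write $\bar g\in F$ for the value of $g$ there.

Since (3.1) is symmetric, there is an involution $\rho$ of $K$ with $\rho(x_j)=x_{1-j}$ for all $j$. The sums $A_{-1},\dots,A_{2-k}$ contain $x_0$ and $x_1$ only through $s$, so (3.1) shows successively that $x_{-1},\dots,x_{2-k}\in F$. Thus $\rho(F)=F$. As $\rho(x_0)=s-x_0$, we conclude that $w\circ\rho=w$.

We have $w(x_1)=-1$ and $w(x_2)=\cdots=w(x_{k-1})=0$. With $c=a+x_2+\cdots+x_{k-1}$, equation (3.1) gives
$$1+x_k=\frac{c+s}{x_0},\qquad x_{k+1}=\frac{c+x_k}{x_1}.\tag{3.5}$$
Hence $\bar x_k=-1$ and $w(x_{k+1})=1$. By symmetry, the values of $w$ on $x_{-k},\dots,x_{k+1}$ are those in (3.4). It now suffices to show that $w\in V_{k+2}$. For then $w\in V_{-2k}$ by symmetry, and $w(x_{-k})\ne0$ identifies $w$ with $\{A_{-2k}=0\}$.

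Since $w(x_j)=0$ for $2\le j\le k$, equation (3.1) shows in turn that $w(x_{j+k})\ge0$ and
$$\bar x_j\,\bar x_{j+k}=a+\bar x_{j+1}+\cdots+\bar x_{j+k-1},\qquad 2\le j\le k.\tag{3.6}$$
By induction, $\bar x_{j+k}=p_j+q_j/x_2$ with $p_j,q_j\in\mathbf C(x_3,\dots,x_{k-1})$, where
$$q_2=a-1+\sum_{i=3}^{k-1}x_i,\qquad q_j=\frac{q_2+\cdots+q_{j-1}}{\bar x_j}=\frac{q_2}{\bar x_j}\prod_{i=3}^{j-1}\Big(1+\frac1{x_i}\Big)\quad(3\le j\le k).$$
The hypothesis $(k,a)\ne(3,1)$ says exactly that $q_2\ne0$. So $\bar x_{k+2},\dots,\bar x_{2k}$ are nonzero and do not involve $s$. Next, (3.2) with $n=k$, together with (3.5), gives
$$1+\bar x_{2k+1}=\bar x_{2k}\,\frac{c+s}{1-c}.\tag{3.7}$$
The right side depends on $s$, so $\bar x_{2k+1}\ne0$ as well.

From $\bar x_{k+2},\dots,\bar x_{2k+1}$ we recover $x_{k-1},\dots,x_2$, in this order, by (3.6), and then $s$ by (3.7). Thus these $k$ nonzero elements generate $F$, which has transcendence degree $k-1$. The polynomial relations among them are therefore the multiples of one irreducible polynomial $P$, which is not a coordinate. A polynomial in $x_{k+2},\dots,x_{2k+1}$ has $w>0$ if it is divisible by $P$, and $w=0$ otherwise. So $w$ is a positive integer multiple of the order of vanishing along $\{P=0\}$. The multiple is 1 because $w(x_{k+1})=1$, and hence $w\in V_{k+2}$. $\square$

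*Proof of Theorem 0.2.* Let $v\in V_1$. Repeated use of Lemma 3.2 and the observation before it shows that the sequence $v(x_n)$, $n\ge1$, consists of zeros and disjoint copies of the block (3.4). Let $z_m$ be the sum of the degrees of those $v\in V_1$ for which a block starts at position $m$. This sum is finite because $x_m$ vanishes on each such $v$, and $z_m=0$ for $m\le k$.

Let $b_n$ be the sum of $v(x_n)$ over the $k+1$ coordinate hyperplanes. By Lemma 3.1, $b_n$ is periodic with mean $-\mu$, where $\mu=(k+1)(k-1)/(3k-1)$. The divisor of $x_n$ on $\mathbf P^k$ has degree zero, so
$$z_n-z_{n-k}-z_{n-k-1}+z_{n-2k-1}=-b_n,\qquad n\ge1.\tag{3.8}$$

The degree of $h^n=[1:x_{n+1}:\cdots:x_{n+k}]$ is the degree of the least common homogeneous denominator of its entries:
$$\deg(h^n)=\sum_v\deg(v)\,\max\{0,-v(x_{n+1}),\dots,-v(x_{n+k})\}.$$
The coordinate hyperplanes contribute at most $k+1$. A block starting at $m$ has a $-1$ in one of the positions $n+1,\dots,n+k$ exactly when $n-k\le m\le n$, and for a given $v$ at most one block does. Hence
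$$\deg(h^n)=D_n+O(1),\qquad D_n:=z_{n-k}+\cdots+z_n.$$
Summing (3.8) from $1$ to $n$ gives
$$D_n-D_{n-k}=-(b_1+\cdots+b_n)=\mu n+O(1).$$
Summing once more, in steps of $k$, we obtain $D_n=\mu n^2/(2k)+O(n)$. $\square$
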